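\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\kk{\Bbbk}
\newcommand\cY{\mathcal{Y}}
\newcommand\Par{\mathcal{P}\mathit{ar}}
\newcommand\Rep{\mathrm{\underline{Re}p}}
\newcommand{\md}{\textup{-mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[The center of the partition algebra]{The center of the partition algebra and of Deligne's category $\Rep(S_t)$}
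\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the center of the partition algebra consists of the supersymmetric functions in its Jucys--Murphy elements, for every value of the parameter and over every commutative ring. This was known in the semisimple case over $\C$. We also determine the center of Deligne's category $\mathrm{\underline{Re}p}(S_t)$, and that of the endomorphism algebra of any tensor power of the permutation representation of a symmetric group.
\end{abstract}

\subjclass[2020]{Primary 20C30; Secondary 18M05, 16U70, 05E05}

\keywords{Partition algebra, Deligne category, Heisenberg category, center, Jucys--Murphy elements, supersymmetric functions}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In \cite{Juc74}, Jucys showed that the center of the group algebra of the symmetric group $S_n$ consists of the symmetric polynomials in the commuting elements $J_i = \sum_{a<i} (a\ i)$. Murphy \cite{Mur83} gave a proof that works for any ring of coefficients. The \emph{partition algebras} $P_k(t)$ of Martin \cite{Mar94} and Jones \cite{Jon94} centralize the action of $S_n$ on the tensor powers of its permutation representation $V$, and they occur as endomorphism algebras in Deligne's interpolation category $\Rep(S_t)$ \cite{Del07}. They have Jucys--Murphy elements of their own, defined by Halverson and Ram \cite{HR05} and studied further by Enyang \cite{Eny13}. One can therefore ask whether the theorem of Jucys and Murphy has an analogue for $P_k(t)$.

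In \cite{Cre21}, Creedon took up this question over $\C$. He proved that the supersymmetric polynomials in suitably normalized Jucys--Murphy elements are central, that they separate blocks, and that they fill the center when $P_k(t)$ is semisimple. Central elements of the whole category $\Rep(S_t)$ were constructed by Comes and Ostrik \cite{CO11} and by Brundan and Vargas \cite{BV22}. Whether supersymmetric polynomials fill the center for the remaining values of $t$ was left open. Separating blocks is not enough for this, since nilpotent central elements act by zero on every simple module. The parallel question for walled Brauer algebras, a conjecture of Jung and Kim \cite{JK20}, was recently settled by Hirota \cite{Hir26} using arc algebras, a tool specific to characteristic zero. We know of no earlier description of the center of $P_k(t)$ for all $k$ and $t$, in any characteristic. The purpose of this paper is to give one over an arbitrary commutative ring $\kk$.

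Our starting point is the idea of Nyobe Likeng and Savage \cite{NS21}. They embed $\Rep(S_t)$ in the Karoubi envelope of Khovanov's Heisenberg category \cite{Kho14} by writing tensoring with $V$ as restriction $\downarrow$ followed by induction $\uparrow$. This point of view supplies both halves of our proof. Each of the two functors has an endomorphism of its own, and these give Jucys--Murphy elements $L_1,\dotsc,L_k$ and $R_1,\dotsc,R_k$ in $P_k(t)$, as in \cite{BV22}. In addition, $(\uparrow\downarrow)^k$ splits into summands $\uparrow^j \downarrow^j$. On these summands, centrality becomes a recursion that can be solved without any division.

Our first main result (Theorem~\ref{main}) is that, for all $\kk$ and $t \in \kk$, the center of $P_k(t)$ is a free $\kk$-module with basis
\[
  m_\mu(L_1,\dotsc,L_k \mid R_1,\dotsc,R_k), \qquad |\mu| \le k,
\]
where $m_\mu$ is a monomial symmetric function, evaluated supersymmetrically. In particular, its rank depends neither on $t$ nor on the characteristic. Passing to the limit, we identify the center of $\Rep(S_t)$ with a completion of the ring of symmetric functions (Theorem~\ref{deligne}).

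For $n < 2k$, the algebra $\End_{S_n}(V^{\otimes k})$ is a proper quotient of $P_k(n)$, so its center requires a separate statement. Our second main result (Theorem~\ref{finite}) is that the map
\[
  Z(\kk S_n) \to Z\big( \End_{S_n}(V^{\otimes k}) \big)
\]
is surjective for all $n$, $k$ and $\kk$. We again give a basis.

The recursion is phrased in terms of the cycles and paths of a partial permutation. These also appear in the work of Hamaker and Rhoades \cite{HR22} on local class functions in characteristic zero. The triangularity argument that we combine it with is Murphy's; see also \cite{MN13}. Our results suggest several further questions, which we do not treat here:
\begin{enumerate}
  \item Is the centralizer of $P_k(t)$ in $P_{k+r}(t)$ spanned by morphisms coming from the Heisenberg category, for all $r$?
  \item Is there a similar description of the centers of Knop's categories \cite{Kno07} interpolating the finite general linear groups?
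  \item Does the theorem of \cite{Hir26} remain true in positive characteristic?
\end{enumerate}

We proceed as follows. Section~\ref{sec:par} reviews the partition category and its orbit basis. In Section~\ref{sec:heis} we use induction and restriction to construct central elements and the summands mentioned above. The recursion is derived in Section~\ref{sec:rec}, and the two main results are proved in Section~\ref{sec:centers}. Section~\ref{sec:deligne} treats Deligne's category and blocks. Appendix~\ref{appendix} extends the first main result to the half-integer partition algebras.

\subsection*{Notation}

The ring $\kk$ is commutative, $t \in \kk$, and $[n] = \{1,\dotsc,n\}$. A Young diagram $\nu$ has size $|\nu|$ and $\ell(\nu)$ nonzero parts. We write $\nu \cup r$ for the result of adjoining a part $r$, with $\nu \cup 0 = \nu$. Let $\Sym$ be the ring of symmetric functions over $\Z$, with elementary symmetric functions $e_r$. Given commuting elements $a_1,\dotsc,a_p,b_1,\dotsc,b_q$ of a ring, we denote by $f \mapsto f(a \mid b)$ the ring homomorphism on $\Sym$ determined by
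\[
  \sum_{r \ge 0} e_r(a \mid b)\, u^r = \frac{\prod_{i} (1 + u a_i)}{\prod_{j} (1 + u b_j)}.
\]
The elements $f(a \mid b)$ are called \emph{supersymmetric functions} in $a$ and $b$.

\section{The partition category and its orbit basis\label{sec:par}}

In this section we fix our conventions for the partition category; see \cite[\S2]{NS21} and \cite[\S2]{CO11} for more details.

A \emph{diagram} $D \colon m \to l$ is a set partition of $\{1,\dotsc,m\} \cup \{1',\dotsc,l'\}$. The unprimed vertices form its bottom row and the primed vertices its top row. The \emph{partition category} $\Par(t)$ has objects $0,1,2,\dotsc$, and $\Hom(m,l)$ is the free $\kk$-module on the diagrams $m \to l$. To compose two diagrams, one stacks them, removes the middle row, and multiplies by $t$ for each component lying entirely in that row. We have $P_k(t) = \End_{\Par(t)}(k)$, and $\Rep(S_t)$ is the additive Karoubi envelope of $\Par(t)$. All of this is obtained by base change from the case $\kk = \Z[t]$.

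Let $n \ge 1$, and let $V = \kk^n$ be the permutation module of $S_n$. Then $V^{\otimes m}$ has a basis $v_w = v_{w_m} \otimes \dotsb \otimes v_{w_1}$, $w \in [n]^m$. A pair $(y,w) \in [n]^l \times [n]^m$ labels the vertex $i$ by $w_i$ and the vertex $i'$ by $y_i$. Its \emph{pattern} is the diagram in which two vertices share a block exactly when they have the same label. There is a functor
\[
  \Phi_n \colon \Par(n) \to S_n\md, \qquad m \mapsto V^{\otimes m},
\]
such that the $(y,w)$ entry of $\Phi_n(D)$ is $1$ if the labels are constant on the blocks of $D$, and is $0$ otherwise.

The \emph{orbit basis} $\{o_D\}$ is defined by the unitriangular system $D = \sum_{D'} o_{D'}$, where $D'$ runs over the coarsenings of $D$. The following is standard (cf.\ \cite[Th.~3.6]{HR05}).

\begin{prop} \label{orbit}
  The $(y,w)$ entry of $\Phi_n(o_D)$ is $1$ if $(y,w)$ has pattern $D$, and is $0$ otherwise. The $\Phi_n(o_D)$ for which $D$ has at most $n$ blocks form a basis of $\Hom_{S_n}(V^{\otimes m}, V^{\otimes l})$, and the others are zero.
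\end{prop}

\begin{proof}
  The matrices described in the first sentence satisfy the same unitriangular system as the $\Phi_n(o_D)$. The second sentence holds because patterns classify the $S_n$-orbits on pairs $(y,w)$.
\end{proof}

As in the proof of \cite[Th.~5.2]{NS21}, we will check identities by evaluating at infinitely many integers.

\begin{lem} \label{interp}
  Let $f$ be a morphism of $\Par(t)$ over $\Z[t]$. If $\Phi_n(f|_{t=n}) = 0$ for all sufficiently large $n$, then $f=0$.
\end{lem}

\begin{proof}
  By Proposition~\ref{orbit}, each coefficient of $f$ in the orbit basis is a polynomial with infinitely many roots.
\end{proof}

An identity obtained in this way then holds for all $\kk$ and $t$, by base change. Proposition~\ref{orbit} also gives a way to construct morphisms. Suppose we have matrices, one for each $n$, whose $(y,w)$ entry is an integer polynomial in $n$ depending only on the pattern of $(y,w)$. Then they come from a unique morphism over $\Z[t]$.

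The \emph{center} of a linear category is the algebra of natural endomorphisms of its identity functor.

\begin{lem} \label{morita}
  Let $Y$ be a finite direct sum of copies of objects $Y_1,\dotsc,Y_r$, with each of them occurring. Then $Z(\End Y)$ is the center of the full subcategory on $Y_1,\dotsc,Y_r$.
\end{lem}

\begin{proof}
  A central endomorphism commutes with the projections onto the summands, so it is diagonal. A diagonal endomorphism is central exactly when it commutes with every morphism from one summand to another.
\end{proof}

\section{Induction, restriction, and central elements\label{sec:heis}}

The Heisenberg category acts on $\bigoplus_n S_n\md$, with $\uparrow$ acting by induction and $\downarrow$ by restriction. The embedding of \cite[Th.~4.1]{NS21} sends the object $k$ to $(\uparrow\downarrow)^k$, and it is compatible with $\Phi_n$ by \cite[Th.~5.1]{NS21}. Behind this compatibility is the natural isomorphism
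\begin{equation} \label{indres}
  \Ind \Res N = \kk S_n \otimes_{\kk S_{n-1}} N \xrightarrow{\ \cong\ } V \otimes N,
  \qquad g \otimes m \mapsto g v_n \otimes g m,
\end{equation}
for $N \in S_n\md$. We will work with operators on modules and return to $\Par(t)$ by means of Lemma~\ref{interp}, so no string diagrams are needed.

Since $J_n$ commutes with $S_{n-1}$, it defines natural endomorphisms of $\Ind$ and of $\Res$, the \emph{dots} of the Heisenberg category. They give two commuting endomorphisms of $\Ind \Res N$:
\[
  L_N(g \otimes m) = g J_n \otimes m, \qquad R_N(g \otimes m) = g \otimes J_n m.
\]
Under \eqref{indres}, these become
\begin{equation} \label{dots}
  L_N(v_i \otimes m) = \sum_{a \ne i} v_a \otimes (a\ i) m, \qquad
  R_N(v_i \otimes m) = \sum_{a \ne i} v_i \otimes (a\ i) m.
\end{equation}
Indeed, this is immediate for $i=n$, and both sides are $S_n$-equivariant. By naturality, $L_N$ and $R_N$ commute with $1 \otimes f$ for all $f \in \End_{S_n}(N)$.

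Set $E_n(u) = \prod_{i=1}^n (1 + u J_i)$. Its coefficients are central in $\kk S_n$ \cite{Juc74}.

\begin{lem} \label{slide}
  For every $S_n$-module $N$, we have
  \[
    E_n(u)|_{V \otimes N} \circ (1 + u R_N) = (1 + u L_N) \circ \big( 1 \otimes E_n(u)|_N \big).
  \]
\end{lem}

\begin{proof}
  We have $E_n(u) = E_{n-1}(u)(1 + uJ_n)$, and the first factor has coefficients in $\kk S_{n-1}$. So the left-hand side sends $g \otimes m \in \Ind \Res N$ to
  \[
    g (1 + uJ_n) E_{n-1}(u) \otimes (1 + uJ_n) m = g(1 + uJ_n) \otimes E_n(u) m. \qedhere
  \]
\end{proof}

\begin{lem} \label{JM}
  There are pairwise commuting elements $L_j, R_j \in P_k(t)$, $1 \le j \le k$, defined over $\Z[t]$, such that for all $n \ge 1$
  \[
    \Phi_n(L_j) = 1_{V^{\otimes (k-j)}} \otimes L_{V^{\otimes (j-1)}}, \qquad
    \Phi_n(R_j) = 1_{V^{\otimes (k-j)}} \otimes R_{V^{\otimes (j-1)}}.
  \]
\end{lem}

\begin{proof}
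  By \eqref{dots}, each of these operators sends $v_w$ to a sum over $a \ne w_j$. For the first, the transposition $(a\ w_j)$ is applied to $w_1,\dotsc,w_j$. For the second, it is applied to $w_1,\dotsc,w_{j-1}$.

  If $y \ne w$, then at most one value of $a$ turns $w$ into $y$, and whether one does depends only on the pattern of $(y,w)$. The diagonal entries of the first operator are zero. The $(w,w)$ entry of the second is zero if $w_j \in \{w_1,\dotsc,w_{j-1}\}$, and is $n-1-|\{w_1,\dotsc,w_{j-1}\}|$ otherwise. Thus both operators come from elements over $\Z[t]$. The operators commute by the remarks preceding Lemma~\ref{slide}, so the elements commute by Lemma~\ref{interp}.
\end{proof}

For $f \in \Sym$, put
\[
  b_f = f(L_1,\dotsc,L_k \mid R_1,\dotsc,R_k) \in P_k(t).
\]
We abbreviate $b_{m_\mu}$ to $b_\mu$.

\begin{prop} \label{central}
  The operator $\Phi_n(b_f)$ is the action on $V^{\otimes k}$ of the central element $f(J_1,\dotsc,J_n \mid 0,1,\dotsc,n-1)$ of $\kk S_n$. As $k$ varies, the $b_f$ define an element of the center of $\Par(t)$, and hence of $\Rep(S_t)$.
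\end{prop}

\begin{proof}
  On the trivial module, $J_i$ acts by $i-1$. Applying Lemma~\ref{slide} $k$ times, we obtain
  \begin{equation} \label{ratio}
    \frac{E_n(u)}{\prod_{i=0}^{n-1} (1+ui)} \bigg|_{V^{\otimes k}}
    = \prod_{j=1}^k \frac{1 + u \Phi_n(L_j)}{1 + u \Phi_n(R_j)}.
  \end{equation}
  This proves the first statement for $f = e_r$, and hence for all $f$. A central element of the group algebra commutes with all module homomorphisms, so the second statement follows from Lemma~\ref{interp}.
\end{proof}

\begin{rem} \label{compare}
  Up to the addition of a scalar, $L_j$ and $R_j$ are the left and right dots of \cite{BV22}, where they are identified with renormalizations of the Jucys--Murphy elements of \cite{HR05,Eny13}. The normalized elements of \cite{Cre21} are $L_j + c$ and $-(R_j + c)$, with $c = 1 - t/2$. Adding the same scalar $c$ to all $L_j$ and $R_j$ replaces $u$ by $u/(1+uc)$ in $\prod_j (1+uL_j)/(1+uR_j)$. This does not change the algebra generated by the coefficients. So, over $\C$, the $b_f$ span Creedon's subalgebra.
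\end{rem}

We now turn to the summands. Let $1_j$ be the identity diagram of the object $j$. Then $\Phi_n(o_{1_j})$ is the projection onto the span of the $v_w$ with $w$ \emph{injective}, meaning that $w$ has distinct entries. So $o_{1_j}$ is idempotent, and we define
\[
  X_j = (j, o_{1_j}) \in \Rep(S_t).
\]
For $j \le n$, its image under $\Phi_n$ is $\Ind_{S_{n-j}}^{S_n} \kk$, which is the result of applying $\uparrow^j \downarrow^j$ to the trivial module. The next lemma is thus the counterpart in $\Rep(S_t)$ of the decomposition of $(\uparrow\downarrow)^k$ in \cite[Lem.~6.2]{NS21}.

\begin{lem} \label{decomp}
  The object $k$ is isomorphic to $\bigoplus_\alpha X_{j(\alpha)}$, where $\alpha$ runs over the set partitions of $[k]$ and $j(\alpha)$ is the number of blocks of $\alpha$. In particular, for $k \ge 1$, the objects that occur are $X_1,\dotsc,X_k$.
\end{lem}

\begin{proof}
  Order the blocks of each $\alpha$. Consider the $k$-tuples in which two entries agree exactly when their positions share a block of $\alpha$. Listing one entry from each block identifies them with the injective $j(\alpha)$-tuples. This decomposes $V^{\otimes k}$. The entries of the inclusions and projections are $0$ or $1$ and depend only on patterns, so these maps come from morphisms over $\Z[t]$. They satisfy the relations of a direct sum by Lemma~\ref{interp}.
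\end{proof}

\section{Cycles and paths\label{sec:rec}}

In this section we show that a central element is determined by a small set of its coefficients. We treat two settings at once.
\begin{itemize}
  \item In the \emph{interpolated setting}, we work in $\Rep(S_t)$.
  \item In the \emph{finite setting}, we fix $n \ge 1$, put $t=n$, and replace all objects and morphisms by their images in $S_n\md$.
\end{itemize}

The algebra $\End(X_j)$ has a basis consisting of the $o_D$, where $D$ is the pattern of a pair $(y,w)$ of injective $j$-tuples. In the finite setting, $D$ must also have at most $n$ blocks.

To such a pair we attach the directed graph on $[n]$ with arrows $w_i \to y_i$, $1 \le i \le j$. Every point has at most one incoming and one outgoing arrow. So the graph is a disjoint union of cycles (loops included), paths with at least one arrow, and isolated points. The \emph{type} of $D$ is the pair of Young diagrams $(\rho,\nu)$ recording the numbers of arrows in the cycles and in the paths, respectively. Then $|\rho| + |\nu| = j$, and $D$ has $j + \ell(\nu)$ blocks. In the finite setting, we call a type \emph{admissible} if $j + \ell(\nu) \le n$. In the interpolated setting, all types are admissible.

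The group $S_j$ acts on $X_j$ by permuting the entries of tuples. Conjugation by $S_j$ permutes the $o_D$ by renumbering the arrows, so two of them are conjugate exactly when they have the same type. Therefore an endomorphism of $X_j$ commuting with $S_j$ has a single coefficient for each admissible type of size $j$.

Let $p_j \colon X_j \to X_{j-1}$ be the morphism that deletes the entry $w_j$ from a tuple. A \emph{coherent family} is a sequence $z = (z_0,\dotsc,z_k)$, where $z_j \in \End(X_j)$ commutes with $S_j$, such that
\begin{equation} \label{coherent}
  p_j z_j = z_{j-1} p_j, \qquad 1 \le j \le k.
\end{equation}
We denote the $\kk$-module of coherent families by $\Coh_k$. We write $z(\rho,\nu)$ for the coefficient in $z_{|\rho|+|\nu|}$ of the basis elements of type $(\rho,\nu)$.

\begin{prop} \label{recursion}
  Let $z \in \Coh_k$, and let $(\rho \cup r, \nu)$ be an admissible type of size $j \le k$, with $r \ge 1$. Let $\nu^{(i)}$ be the result of increasing the $i$-th part of $\nu$ by $r$. Then
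  \begin{equation} \label{rec}
    \begin{split}
      z(\rho \cup r, \nu)
      = z\big(\rho, \nu \cup (r-1)\big) &- \sum_{i=1}^{\ell(\nu)} z(\rho, \nu^{(i)}) \\
      &- \big( t - j - \ell(\nu) \big)\, z(\rho, \nu \cup r).
    \end{split}
  \end{equation}
  In the finite setting, the last term is omitted when $n = j + \ell(\nu)$. All types that occur are then admissible.
\end{prop}

\begin{proof}
  We begin with the finite setting. Choose a pair $(y,w)$ of type $(\rho \cup r, \nu)$ whose last arrow $w_j \to y_j$ lies in a cycle of length $r$. Let $y'$ and $w'$ be obtained by deleting the last entries. We compare the $(y',w)$ entries of the two sides of \eqref{coherent}.

  On the right we get the $(y',w')$ entry of $z_{j-1}$. Deleting the last arrow opens the cycle into a path from $y_j$ to $w_j$ with $r-1$ arrows, or into an isolated point if $r=1$. So this entry is $z(\rho, \nu \cup (r-1))$.

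  On the left we get the sum of the $((y',a),w)$ entries of $z_j$, over all $a \in [n]$ not occurring in $y'$. In other words, we redirect the last arrow to each point that receives no other arrow. There are three possibilities.
  \begin{enumerate}
    \item The point $a$ is $y_j$. The type is $(\rho \cup r, \nu)$.
    \item The point $a$ is the start of the path with $\nu_i$ arrows. The opened cycle is joined to this path, and the type is $(\rho,\nu^{(i)})$.
    \item The point $a$ is one of the $n - j - \ell(\nu)$ isolated points of the graph of $(y,w)$. We obtain a new path with $r$ arrows, and the type is $(\rho, \nu \cup r)$.
  \end{enumerate}
  This proves \eqref{rec}. Each type that we met is the type of an actual pair, so it is admissible.

  Now consider the interpolated setting, and let $D$ be the pattern of $(y',w)$. Suppose only that $z_j$ and $z_{j-1}$ commute with $S_j$ and $S_{j-1}$. We claim that the coefficient of $o_D$ in $p_j z_j - z_{j-1} p_j$ is the left side of \eqref{rec} minus the right side. This claim is linear in $(z_j,z_{j-1})$. So it suffices to check it when one of the two is the sum of the basis elements of a given type and the other is zero. These sums are defined over $\Z$. The claim is then an identity in $\Z[t]$, which we have just verified for all large integers $t=n$. Now \eqref{rec} follows from \eqref{coherent}.
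\end{proof}

Let $\cY_k$ be the set of Young diagrams $\nu$ such that $|\nu| \le k$ and $(\varnothing,\nu)$ is admissible.

\begin{cor} \label{unique}
  The map $\Coh_k \to \kk^{\cY_k}$, $z \mapsto \big( z(\varnothing,\nu) \big)_{\nu \in \cY_k}$, is injective.
\end{cor}

\begin{proof}
  Every type on the right of \eqref{rec} has size at most $j$, and has one cycle fewer than the type on the left. The result follows by induction on the number of cycles.
\end{proof}

As an illustration, take $k=2$ and $z_0 = z_1 = 0$. Put $a = z(\varnothing,(2))$ and $b = z(\varnothing,(1,1))$. Then \eqref{rec} gives
\begin{gather*}
  z((1),(1)) = -a - (t-3)b, \qquad z((2),\varnothing) = -(t-2)a, \\
  z((1,1),\varnothing) = (t-2)\big( a + (t-3) b \big).
\end{gather*}
The last two are the coefficients of the two permutations in $z_2$. To recover $a$ and $b$ from them, one would have to divide by $t-2$ and $t-3$. Taking the path coefficients as coordinates avoids all such denominators.

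\section{Centers\label{sec:centers}}

It remains to show that every choice of path coefficients comes from a central element. The \emph{reflection length} of $g \in S_n$ is $n$ minus the number of cycles of $g$, fixed points included. It is the least number of transpositions with product $g$. We say that $g$ has \emph{reduced cycle type} $\nu$ if its nontrivial cycles have lengths $\nu_i + 1$. Its reflection length is then $|\nu|$.

A central element of $\kk S_n$ acts on each $X_j$, and so defines a coherent family in the finite setting.

\begin{lem} \label{closing}
  Suppose $|\nu| + \ell(\nu) \le n$. Let $c \in Z(\kk S_n)$ be a linear combination of permutations of reflection length at most $|\nu|$. Then $c(\varnothing,\nu)$ is the coefficient in $c$ of any permutation of reduced cycle type $\nu$.
\end{lem}

\begin{proof}
  Choose a pair $(y,w)$ of type $(\varnothing,\nu)$. Then $c(\varnothing,\nu)$ is the sum of the coefficients in $c$ of all $g$ with $gw = y$. The graph of $(y,w)$ has $|\nu|$ arrows and no cycles, so it has $n - |\nu|$ components. Each component lies in a single cycle of $g$. Hence $g$ has reflection length at least $|\nu|$, with equality only if its cycles are exactly these components. There is just one such $g$: it closes each path into a cycle and fixes the isolated points. Its reduced cycle type is $\nu$.
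\end{proof}

\begin{lem} \label{triangular}
  In either setting, the matrix $\big( b_\mu(\varnothing,\nu) \big)_{\mu,\nu \in \cY_k}$ is unitriangular when $\cY_k$ is ordered first by size and then by number of parts.
\end{lem}

\begin{proof}
  The entries are integer polynomials in $t$. So it suffices to treat the finite setting over $\Z$, for each $n$. Suppose $|\mu| \le |\nu|$. By Proposition~\ref{central}, $b_\mu$ acts as $m_\mu(J_1,\dotsc,J_n)$ plus symmetric polynomials in the $J_i$ of lower degree. A polynomial of degree $d$ in the $J_i$ involves only permutations of reflection length at most $d$. By Lemma~\ref{closing}, we have $b_\mu(\varnothing,\nu) = 0$ if $|\mu| < |\nu|$.

  Now suppose $|\mu| = |\nu| = d$, and fix $g$ of reduced cycle type $\nu$. By the same lemma, $b_\mu(\varnothing,\nu)$ is the coefficient of $g$ in $m_\mu(J_1,\dotsc,J_n)$. This is the number of factorizations
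  \[
    g = (a_1\ i_1) \dotsm (a_d\ i_d), \qquad a_s < i_s, \quad i_1 \le \dotsb \le i_d,
  \]
  in which the distinct values of the $i_s$ occur with multiplicities $\mu$. Since $g$ has reflection length $d$, each factor joins two cycles of the product of the preceding factors. So the edges $\{a_s,i_s\}$ form a forest whose components are the cycles of $g$. Edges with the same $i_s$ lie in the same component. Hence the parts of $\nu$ are obtained by adding up groups of parts of $\mu$. In particular, a factorization can exist only if $\ell(\mu) > \ell(\nu)$ or $\mu = \nu$.

  If $\mu = \nu$, each nontrivial component involves a single value of $i_s$, which must be its largest point. A cycle containing $i$ has exactly one factorization $(a_1\ i) \dotsm (a_r\ i)$ with distinct $a_s$. So there is exactly one factorization of $g$, and $b_\nu(\varnothing,\nu) = 1$.
\end{proof}

Let $Z_k$ be the center of the full subcategory on $X_0,\dotsc,X_k$. For $k \ge 1$, let $Z_k^+$ be the center of the full subcategory on $X_1,\dotsc,X_k$. The module $\Hom(X_1,X_0)$ is free of rank one, with basis $p_1$. So, given $(z_1,\dotsc,z_k) \in Z_k^+$, there is a unique scalar $z_0$ with $p_1 z_1 = z_0 p_1$. This gives linear maps
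\begin{equation} \label{chain}
  Z_k \to Z_k^+ \to \Coh_k \to \kk^{\cY_k}.
\end{equation}

\begin{prop} \label{both}
  In either setting, for $k \ge 1$, the maps \eqref{chain} are isomorphisms, and the $b_\mu$, $\mu \in \cY_k$, form a basis of $Z_k$.
\end{prop}

\begin{proof}
  The second map is clearly injective. The composite of the first two is the inclusion of $Z_k$ in $\Coh_k$, so the first is injective as well. The third is injective by Corollary~\ref{unique}. The $b_\mu$ lie in $Z_k$ by Proposition~\ref{central}, and their images form a basis of $\kk^{\cY_k}$ by Lemma~\ref{triangular}. So the composite of all three maps is surjective, and the result follows.
\end{proof}

We can now prove our two main results.

\begin{theo} \label{main}
  Let $\kk$ be a commutative ring, $t \in \kk$, and $k \ge 1$. The center of $P_k(t)$ is a free $\kk$-module with basis
  \[
    m_\mu(L_1,\dotsc,L_k \mid R_1,\dotsc,R_k), \qquad |\mu| \le k.
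  \]
  In particular, it is the $\kk$-span of the supersymmetric functions in the Jucys--Murphy elements, and its formation commutes with base change.
\end{theo}

\begin{proof}
  By Lemmas~\ref{morita} and~\ref{decomp}, the center of $P_k(t)$ is $Z_k^+$. Since $b_\mu$ is natural, this identification takes $b_\mu \in P_k(t)$ to the family of its actions on $X_1,\dotsc,X_k$. Now apply Proposition~\ref{both} in the interpolated setting.
\end{proof}

By Remark~\ref{compare}, the case $\kk = \C$ shows that Creedon's subalgebra is the whole center for every $t$.

\begin{theo} \label{finite}
  Let $\kk$ be a commutative ring and $n,k \ge 1$. The center of $\End_{S_n}(V^{\otimes k})$ is the image of $Z(\kk S_n)$. It has a basis consisting of the images of the class sums of reduced cycle type $\mu$, where $|\mu| \le k$ and $|\mu| + \ell(\mu) \le n$.
\end{theo}

\begin{proof}
  As above, the center is $Z_k^+$, now in the finite setting. By Proposition~\ref{both}, the path coefficients identify it with $\kk^{\cY_k}$. Let $K_\mu$ be the class sum of reduced cycle type $\mu$. By Lemma~\ref{closing}, we have $K_\mu(\varnothing,\nu) = \delta_{\mu,\nu}$ whenever $|\mu| \le |\nu|$. So the $K_\mu$, $\mu \in \cY_k$, map to a basis.
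\end{proof}

The center of the image of $\kk S_n$ in $\End_\kk(V^{\otimes k})$ lies between the two algebras that Theorem~\ref{finite} shows to be equal. So it has the same basis.

\section{Deligne's category and blocks\label{sec:deligne}}

In this section we work in the interpolated setting, except in the final corollary. Put $\Sym_\kk = \kk \otimes_\Z \Sym$, and let $I_k$ be the kernel of the homomorphism $\Sym_\kk \to Z(P_k(t))$, $f \mapsto b_f$.

\begin{theo} \label{deligne}
  The homomorphism $f \mapsto b_f$ from $\Sym_\kk$ to the center of $\Rep(S_t)$ is injective. It induces an isomorphism of algebras
  \[
    \varprojlim_k\, \Sym_\kk / I_k \xrightarrow{\ \cong\ } Z\big( \Rep(S_t) \big).
  \]
  The path coefficients $z \mapsto \big( z(\varnothing,\nu) \big)_\nu$ identify this center, as a $\kk$-module, with $\prod_\nu \kk$, where $\nu$ runs over all Young diagrams.
\end{theo}

\begin{proof}
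  By Lemma~\ref{decomp}, every object of $\Rep(S_t)$ is a summand of a finite direct sum of the $X_j$. So its center is the center of the full subcategory on all the $X_j$, which is $\varprojlim Z_k$. Proposition~\ref{both} gives isomorphisms $\Sym_\kk/I_k \cong Z_k \cong \kk^{\cY_k}$ that are compatible with restriction from $Z_{k+1}$ to $Z_k$. It also shows that $I_k$ contains no nonzero element of degree at most $k$. All the statements follow.
\end{proof}

Theorem~\ref{main} also tells us about the ring structure of the center.

\begin{cor}
  The algebra $Z(P_k(t))$ is generated by $b_{e_1},\dotsc,b_{e_k}$. Filter it by the images of the spaces of symmetric functions of degree at most $d$, $d \in \N$. Then its associated graded algebra is the quotient of $\Sym_\kk$ by the ideal of elements of degree greater than $k$.
\end{cor}

\begin{proof}
  By Theorem~\ref{main}, the symmetric functions of degree at most $k$ map isomorphically onto the center. They are polynomials in $e_1,\dotsc,e_k$.
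\end{proof}

The blocks of $P_k(t)$ were described by Martin \cite{Mar96} and by Comes and Ostrik \cite{CO11} in characteristic zero, and by Bowman, De Visscher and King \cite{BDK15} in positive characteristic. Knowing the center gives a uniform derivation. For a Young diagram $\lambda$ whose boxes have contents $c_1,\dotsc,c_d$, set
\[
  r_\lambda(x) = \prod_{i=1}^d \frac{x - c_i}{x - t + i - 1}.
\]

\begin{cor}
  Suppose $\kk$ is a field and $k \ge 1$. The blocks of $P_k(t)$ are in bijection with the distinct rational functions $r_\lambda(x) \in \kk(x)$, $|\lambda| \le k$.
\end{cor}

\begin{proof}
  Let $A$ be the center of $P_k(t)$ over $\Z[t]$. For $n \ge 2k$, the irreducible constituents of $V^{\otimes k}$ over $\Q$ are the Specht modules of shape $(n-|\lambda|,\lambda)$, $|\lambda| \le k$. A symmetric polynomial in the $J_i$ acts on a Specht module by evaluation at the contents of its shape. By Proposition~\ref{central}, $b_f$ therefore acts on this constituent by the value at $t=n$ of
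  \[
    \chi_\lambda(b_f) := f(c_1 - 1, \dotsc, c_d - 1 \mid t-1, \dotsc, t-d).
  \]
  By Theorem~\ref{main} and Lemma~\ref{interp}, this formula defines $\Z[t]$-algebra homomorphisms $\chi_\lambda \colon A \to \Z[t]$ whose kernels have zero intersection. So every prime ideal of $A$ contains one of these kernels.

  The center over $\kk$ is $\kk \otimes_{\Z[t]} A$. Its maximal ideals, which index the blocks, are thus the kernels of the specializations of the $\chi_\lambda$. Two specializations agree exactly when they agree on $\sum_r b_{e_r} u^r$. The value of $\chi_\lambda$ on this series is a rational function of $u$, which becomes $r_\lambda(x)$ on substituting $u = 1/(1-x)$.
\end{proof}

\begin{cor}
  Suppose $\kk$ is a field and $n,k \ge 1$. The block idempotents of $\End_{S_n}(V^{\otimes k})$ are the nonzero images of the block idempotents of $\kk S_n$.
\end{cor}

\begin{proof}
  A nonzero quotient of a local algebra is local, so this follows from Theorem~\ref{finite}.
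\end{proof}

\appendix
\section{The half-integer partition algebras\label{appendix}}

The algebra $P_{k+1/2}(t)$ is the span of the diagrams in $P_{k+1}(t)$ in which $k+1$ and $(k+1)'$ share a block. This condition is preserved by coarsening, so the corresponding $o_D$ also form a basis. The operators $\Phi_n(L_1),\dotsc,\Phi_n(L_k)$ and $\Phi_n(R_1),\dotsc,\Phi_n(R_{k+1})$ on $V^{\otimes(k+1)}$ do not change the entry $w_{k+1}$. Hence the corresponding elements lie in $P_{k+1/2}(t)$.

\begin{theo}
  For every commutative ring $\kk$, every $t \in \kk$, and every $k \ge 1$, the center of $P_{k+1/2}(t)$ is a free $\kk$-module with basis
  \[
    m_\mu(L_1,\dotsc,L_k \mid R_2,\dotsc,R_{k+1}), \qquad |\mu| \le k.
  \]
\end{theo}

\begin{proof}
  The algebra $P_{k+1/2}(n)$ acts on $v_n \otimes V^{\otimes k}$ by $S_{n-1}$-endomorphisms. Let $V'$ be the permutation module of $S_{n-1}$. Sorting tuples according to the set $I$ of positions whose entry is not $n$, we get
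  \[
    v_n \otimes V^{\otimes k} \cong \bigoplus_{I \subseteq [k]} (V')^{\otimes |I|}.
  \]
  A diagram $D$ of $P_{k+1/2}(n)$ records which entries of a pair of tuples equal $n$, together with the pattern of the remaining entries. So the $o_D$ correspond bijectively to the orbit basis of $\End(Y)$, where $Y$ is the object $\bigoplus_{I \subseteq [k]} |I|$ of $\Rep(S_{t-1})$. By Lemma~\ref{interp}, this bijection defines an algebra isomorphism $P_{k+1/2}(t) \cong \End(Y)$.

  By Lemma~\ref{decomp}, $Y$ is a direct sum of copies of $X_0,\dotsc,X_k$, and each of them occurs. By Lemma~\ref{morita} and Proposition~\ref{both}, the center of $\End(Y)$ has basis $b_\mu$, $|\mu| \le k$, formed with parameter $t-1$. For $t=n$, the element $b_\mu$ acts as $m_\mu(J_1,\dotsc,J_{n-1} \mid 0,\dotsc,n-2)$.

  By \eqref{dots}, $R_{k+1}$ acts on $v_n \otimes V^{\otimes k}$ as $1 \otimes J_n$, and $R_1$ acts as $n-1$. Multiplying \eqref{ratio} by $(1+u(n-1))/(1+uJ_n)$, we see that
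  \[
    \frac{E_{n-1}(u)}{\prod_{i=0}^{n-2}(1+ui)}
    \quad \text{acts on } v_n \otimes V^{\otimes k} \text{ as} \quad
    \prod_{j=1}^k \frac{1 + u\Phi_n(L_j)}{1 + u\Phi_n(R_{j+1})}.
  \]
  One more application of Lemma~\ref{interp} identifies $b_\mu$ with the element in the statement.
\end{proof}

\end{document}
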